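# A short proof of the RSW lower bound for critical percolation on slabs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Basu–Sapozhnikov and Newman–Tassion–Wu that critical Bernoulli percolation on a slab crosses rectangles of any fixed aspect ratio with uniformly positive probability. The proof rests on one exploration lemma, applied three times. This lemma replaces both the gluing lemmas and the case analysis of the earlier proofs.

## 1. Introduction

Let $F$ be a finite connected graph, and let $\mathbb P_p$ be Bernoulli bond percolation on the product graph $\mathbb Z^2\times F$. The slab of width $k$ is the case $F=\{0,\dots,k-1\}^{d-2}$. The critical parameter satisfies $0<p_c<1$, because the graph has bounded degree and contains $\mathbb Z^2$.

All intervals below are intervals of integers. For $X,Y,D\subseteq\mathbb Z^2$, write $X\overset{D}{\longleftrightarrow}Y$ if an open path in $D\times F$, possibly of length zero, joins $X\times F$ to $Y\times F$. The left-right crossing probability

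$$
f_p(a,b)=\mathbb P_p\Big[\{0\}\times[0,b]\overset{[0,a]\times[0,b]}{\longleftrightarrow}\{a\}\times[0,b]\Big]
$$

is nonincreasing in $a$ and nondecreasing in $b$.

**Theorem 1.** There is $c=c(F)>0$ such that, for every $\rho>0$ and every integer $N\ge\max(9,1/\rho)$,

$$
f_{p_c}\big(\lfloor\rho N\rfloor-1,\;N-1\big)\ \ge\ c^{\lceil 8\rho\rceil}.
$$

In particular, the critical left-right crossing probability of $[0,\lfloor\rho N\rfloor)\times[0,N)\times F$ has a positive lower limit as $N\to\infty$.

For slabs, the last assertion is the main theorem of [BS]. We deduce Theorem 1 from the following Russo–Seymour–Welsh (RSW) inequality, which bounds long crossings from below in terms of short ones.

**Theorem 2.** For all $p\in(0,1)$ and all integers $n,j\ge1$,

$$
f_p(2jn,\,8n)\ \ge\ \Big(\tfrac1{70}\,p^{|F|-1}\,f_p(8n,\,32n)\Big)^{3j}.
$$

### Previous work

The planar theory is due to Russo [R] and Seymour and Welsh [SW]. Short proofs were found by Smirnov (see [W]) and by Bollobás and Riordan [BR1]. Köhler-Schindler and Tassion [KT] extended the theory to all symmetric, positively associated planar models. These proofs use the fact that crossing paths meet, which fails in a slab.

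For slabs, the lower bound was proved independently by Basu and Sapozhnikov [BS] and by Newman, Tassion and Wu [NTW]. The latter also note that their methods apply to $\mathbb Z^2\times F$. They further bound the crossing probabilities away from $1$, a separate statement that we do not reprove. These are the only two proofs I know, and the recent paper [ARPS] refers to the same two. Both have two substantial parts.

1. **Gluing.** Paths whose projections cross are joined by the method of Duminil-Copin, Sidoravicius and Tassion [DST]. One selects a lexicographically minimal open path and rebuilds the configuration in a box using three disjoint paths. One then checks that the new minimal path identifies the box, and counts preimages.
2. **A substitute for the lowest crossing.** The planar reflection argument is replaced by a case analysis on the shapes of crossings, with further gluing. In [BS] this takes five steps, including a second moment estimate and a local modification inside a random domain.

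### What is new

The contribution is the proof, and specifically Lemma 3, which does the work of both parts.

We explore a cluster one vertex at a time. At each step we delete the column $\{z\}\times F$ containing the new vertex, together with the mirror image of that column. We stop when these deletions destroy a given connection. The last pair of columns is then pivotal for the connection, and no edge inside either column has been examined. Symmetry selects the correct column at cost $1/2$, and we open a spanning tree of it at cost $p^{|F|-1}$.

No path is ever selected or rerouted, and there is no case analysis. The same argument covers every $F$, including the planar case.

Three ideas are borrowed. Reflecting a path and paying a factor $1/2$ comes from the planar proofs [R, SW, W, BR1]. Chaining connections between boundary segments, as in Step 3 below, appears in [BR2, BS, KT]. Joining two paths at bounded cost where their projections meet is the aim of the gluing lemma of [DST].

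### Tools

Besides $0<p_c<1$, we use two standard facts.

- **Harris' inequality** [H]. Increasing events $\mathcal A,\mathcal B$ satisfy $\mathbb P_p[\mathcal A\cap\mathcal B]\ge\mathbb P_p[\mathcal A]\,\mathbb P_p[\mathcal B]$.
- **Planarity.** Two lattice paths in a rectangle of $\mathbb Z^2$ share a vertex if their endpoints alternate along its boundary. The same then holds for finite paths in a strip.

## 2. The exploration lemma

Fix $p\in(0,1)$ and $n\ge1$, and write $\mathbb P=\mathbb P_p$. Set

$$
\lambda=\tfrac12\,p^{|F|-1},\qquad T=\mathbb Z\times[0,8n],\qquad I_j=[(2j-1)n,(2j+1)n]\times\{0\}.
$$

Thus the $I_j$ are consecutive segments of the bottom of the strip $T$. We abbreviate $\overset{T}{\longleftrightarrow}$ to $\leftrightarrow$. Symmetries of $\mathbb Z^2$ act on $\mathbb Z^2\times F$ through the first factor and preserve $\mathbb P$.

Let $K$ be the set of vertices joined to $I_0\times F$ by open paths in $T\times F$. It is almost surely finite, since on each side of $I_0$ some cross-section of $T\times F$ consists of closed edges. Let $\pi$ be the projection to $\mathbb Z^2$, and put $W=\pi(K)$.

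A subset of $\mathbb Z^2$ *separates $A$ from $B$ in $D$* if it contains a vertex of every lattice path from $A$ to $B$ in $D$. This vertex may be an endpoint.

**Lemma 3.** Let $A,B\subseteq D\subseteq T$. Let $\sigma$ be either the identity or a reflection of $\mathbb Z^2$ in a vertical line, and suppose that $\sigma$ preserves each of $A$, $B$ and $D$. Then

$$
\mathbb P[I_0\leftrightarrow A]\ \ge\ \lambda\;\mathbb P\big[A\overset{D}{\longleftrightarrow}B\big]\;\mathbb P\big[W\cup\sigma W\text{ separates $A$ from $B$ in $D$}\big].
$$

*Proof.* Fix an enumeration of $T\times F$, and list the vertices of $K$ as $v_1,\dots,v_{|K|}$ as follows. Begin with the vertices of $I_0\times F$, in order. After that, always take the first unlisted vertex that is joined to a listed vertex by an open edge. For $0\le t\le|K|$ let

$$
D_t=D\setminus\{\pi(v_i),\ \sigma\pi(v_i):1\le i\le t\}.
$$

Let $\tau$ be the first $t$ for which $A\overset{D_t}{\longleftrightarrow}B$ fails, with $\tau=\infty$ if there is none.

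The two events on the right-hand side of the lemma are increasing, and together they imply $1\le\tau<\infty$. By Harris' inequality, it therefore suffices to prove

$$
\mathbb P[I_0\leftrightarrow A]\ \ge\ \lambda\,\mathbb P[1\le\tau<\infty].\tag{1}
$$

Fix $t\ge1$ and a possible value $w=(w_1,\dots,w_t)$ of $(v_1,\dots,v_t)$. Let $\mathcal H_w$ be the event that the list begins with $w$. Put $z=\pi(w_t)$, and let $U$ be the value of $D_{t-1}$ on $\mathcal H_w$. Thus $U$ is a deterministic set with $\sigma U=U$.

The event $\mathcal H_w$ depends only on edges with an endpoint among $w_1,\dots,w_{t-1}$, and none of these vertices lies in $U\times F$. Hence

$$
\mathcal H_w\text{ is independent of the edges with both endpoints in }U\times F.\tag{2}
$$

On $\mathcal H_w$, the event $\{\tau=t\}$ coincides with

$$
\mathcal E=\big\{A\overset{U}{\longleftrightarrow}B\big\}\setminus\big\{A\overset{U\setminus\{z,\sigma z\}}{\longleftrightarrow}B\big\}.
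$$

We may assume $z\in U$, since otherwise $\mathcal E$ is empty.

Let $\mathcal E'$ be the event that $\mathcal E$ occurs and some open path from $A\times F$ to $B\times F$ in $U\times F$ visits the column $\{z\}\times F$. The event $\mathcal E$ is $\sigma$-invariant, and on $\mathcal E$ there is an open path from $A\times F$ to $B\times F$ in $U\times F$ that visits the column of $z$ or of $\sigma z$. So $\mathcal E=\mathcal E'\cup\sigma\mathcal E'$, which gives $\mathbb P[\mathcal E']\ge\frac12\mathbb P[\mathcal E]$.

Let $\mathcal G$ be the event that all $|F|-1$ edges of a fixed spanning tree of $\{z\}\times F$ are open. Opening these edges preserves $\mathcal E'$, because the connection that $\mathcal E$ forbids cannot use them. Therefore $\mathbb P[\mathcal E'\mid\mathcal G]\ge\mathbb P[\mathcal E']$, and

$$
\mathbb P[\mathcal E'\cap\mathcal G]\ \ge\ p^{|F|-1}\,\mathbb P[\mathcal E']\ \ge\ \lambda\,\mathbb P[\mathcal E].
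$$

On $\mathcal H_w\cap\mathcal E'\cap\mathcal G$, the vertex $w_t\in K$ is joined within its column to an open path from $A\times F$, so $I_0\leftrightarrow A$. The events $\mathcal E$, $\mathcal E'$ and $\mathcal G$ depend only on edges with both endpoints in $U\times F$. So (2) gives

$$
\begin{aligned}
\mathbb P[\mathcal H_w,\ \tau=t,\ I_0\leftrightarrow A]
&\ \ge\ \mathbb P[\mathcal H_w]\,\mathbb P[\mathcal E'\cap\mathcal G]\\
&\ \ge\ \lambda\,\mathbb P[\mathcal H_w]\,\mathbb P[\mathcal E]
\ =\ \lambda\,\mathbb P[\mathcal H_w,\ \tau=t].
\end{aligned}
$$

As $t$ and $w$ vary, the events $\mathcal H_w\cap\{\tau=t\}$ partition $\{1\le\tau<\infty\}$. Summing over them proves (1). ∎

## 3. Proof of Theorem 2

Let $Z=\mathbb Z\times\{8n\}$ be the top of the strip. Let $Q$ be the square $[-4n,4n]\times[0,8n]$, with left side $L$ and right side $R$. Define

$$
u=\mathbb P[I_0\leftrightarrow Z],\qquad
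s=\mathbb P\big[I_0\overset{Q}{\longleftrightarrow}Z\big],\qquad
h=\mathbb P[I_0\leftrightarrow R],\qquad
a_j=\mathbb P[I_0\leftrightarrow I_j].
$$

A bottom-top crossing of $[-n,31n]\times[0,8n]$ starts in one of $I_0,\dots,I_{15}$. By rotation and translation invariance,

$$
u\ \ge\ \tfrac1{16}\,f_p(8n,32n).\tag{3}
$$

**Step 1: reaching the side.** Apply Lemma 3 with $(A,B,D)=(R,L,Q)$ and $\sigma$ the identity. If $I_0\overset{Q}{\longleftrightarrow}Z$, then $W$ contains a bottom-top path of $Q$, which separates $R$ from $L$ in $Q$. Also $\mathbb P[R\overset{Q}{\longleftrightarrow}L]\ge s$, by rotating the square. Hence $h\ge\lambda s^2$.

A path from $I_0$ to $Z$ in $T$ either stays in $Q$ or visits $L\cup R$. Thus $u\le s+2h\le3\sqrt{h/\lambda}$, that is,

$$
h\ \ge\ \lambda u^2/9.\tag{4}
$$

**Step 2: returning to the bottom.** Apply Lemma 3 with $(A,B,D)=(I_2,Z,T)$ and $\sigma(x,y)=(8n-x,y)$. This reflection preserves $I_2$, $Z$ and $T$, fixes $R$ pointwise, and maps $I_0$ to $I_4$.

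If $I_0\leftrightarrow R$, then $W\cup\sigma W$ contains a path from $I_0$ to $I_4$ in $T$. This path separates $I_2$ from $Z$ in $T$. Hence, by (4),

$$
a_2\ \ge\ \lambda\,u\,h\ \ge\ \lambda^2u^3/9.\tag{5}
$$

**Step 3: moving along the strip.** For $j\ge2$, apply Lemma 3 with $(A,B,D)=(I_{j+1},I_{j-1},T)$ and $\sigma$ the identity. If $I_0\leftrightarrow I_j$, then $W$ contains a path from $I_0$ to $I_j$ in $T$. It meets every path from $I_{j-1}$ to $I_{j+1}$ in $T$, because the two paths share an endpoint or have alternating endpoints.

By translation invariance, $\mathbb P[I_{j+1}\leftrightarrow I_{j-1}]=a_2$. Hence $a_{j+1}\ge\lambda a_2a_j$, and by induction

$$
a_{j+1}\ \ge\ (\lambda a_2)^j\qquad\text{for all }j\ge1.\tag{6}
$$

A path from $I_0$ to $I_{j+1}$ in $T$ contains a left-right crossing of $[n,(2j+1)n]\times[0,8n]$. Combining (6), (5) and (3),

$$
f_p(2jn,8n)\ \ge\ a_{j+1}\ \ge\ \Big(\frac{\lambda^3u^3}{9}\Big)^{j}\ \ge\ \bigg(\frac{\big(p^{|F|-1}f_p(8n,32n)\big)^3}{9\cdot32^3}\bigg)^{j}.
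$$

Since $9\cdot32^3<70^3$, Theorem 2 follows. ∎

## 4. Proof of Theorem 1

Criticality enters only through the classical bound on crossings in the short direction. We include the usual Peierls argument.

**Lemma 4.** For every $m\ge1$, we have $f_{p_c}(m,4m)\ge4^{-26}$.

*Proof.* Partition $\mathbb Z^2$ into the tiles $2mx+[-m,m)^2$, $x\in\mathbb Z^2$. Call $x$ *active* if its tile is connected, within the box $2mx+[-2m,2m]^2$, to the boundary of that box. Such a connection crosses one of four $m\times4m$ rectangles in the short direction. So $x$ is active with probability at most $4f_p(m,4m)$. Sites at mutual $\ell^\infty$-distance at least $3$ have disjoint boxes, and are therefore active independently.

Let $\theta(p)$ be the probability that an infinite open cluster meets the column of the origin. The tiles met by the projection of such a cluster give an infinite connected set of active sites containing $0$. For every $r\ge1$, there is then a self-avoiding path of $25r$ active sites starting at $0$.

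There are at most $4^{25r}$ self-avoiding paths of $25r$ sites starting at $0$. By greedy selection, each contains $r$ sites at mutual $\ell^\infty$-distance at least $3$. Hence

$$
\theta(p)\ \le\ \big(4^{26}f_p(m,4m)\big)^r\qquad\text{for all }r\ge1.
$$

For $p>p_c$ we have $\theta(p)>0$, so $f_p(m,4m)\ge4^{-26}$. As $f_p(m,4m)$ is a polynomial in $p$, we may let $p\downarrow p_c$. ∎

Now let $\rho$ and $N$ be as in Theorem 1. Put $n=\lfloor(N-1)/8\rfloor\ge1$ and $j=\lceil8\rho\rceil$. Then $8n\le N-1$ and $N\le8n+8\le16n$, so $2jn\ge\rho N$. By monotonicity, Theorem 2, and Lemma 4 with $m=8n$,

$$
f_{p_c}\big(\lfloor\rho N\rfloor-1,\,N-1\big)\ \ge\ f_{p_c}(2jn,8n)\ \ge\ c^{\lceil8\rho\rceil},
\qquad c=\bigg(\frac{p_c^{|F|-1}}{70\cdot4^{26}}\bigg)^{3}>0.
$$

This proves Theorem 1. ∎
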